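\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{organization}{Organization of article}
\newtheorem*{conventions}{Conventions}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Amp}{\mathrm{Amp}}
\newcommand{\Ampc}{\mathrm{Amp}^{\mathrm{cyl}}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\sq}{\sim_{\bQ}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Cylindrical ample sets in degree two]{Cylindrical ample sets of singular Du Val del Pezzo surfaces of degree two}
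\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every singular Du Val del Pezzo surface $S$ of degree at least $2$, we determine all ample $\bQ$-divisors $H$ for which $S$ contains an $H$-polar cylinder. We assume neither that $S$ has an anti-canonical polar cylinder nor that $S$ is general. Up to scaling, the ample classes without a polar cylinder form the empty set, the point $-K_S$, or a union of twelve explicit segments issuing from $-K_S$.
\end{abstract}

\maketitle

The ground field is algebraically closed of characteristic $0$.

\section{Introduction}

A \emph{cylinder} in a normal projective variety $X$ is an open subset isomorphic to the product of $\bA^1$ with a variety. Given an ample $\bQ$-divisor $H$, a cylinder is \emph{$H$-polar} if its complement is the support of an effective $\bQ$-divisor $D\sq H$. By Kishimoto, Prokhorov and Zaidenberg \cite{KPZ11,KPZ13}, such a cylinder exists exactly when the affine cone over $(X,H)$ carries a non-trivial $\mathbb{G}_a$-action.

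\begin{defin}
For a normal projective surface $S$, let $\Amp(S)$ be the set of ample $\bQ$-divisor classes. The \emph{cylindrical ample set} $\Ampc(S)$ consists of those $H\in\Amp(S)$ that have an $H$-polar cylinder.
\end{defin}

Cheltsov, Park and Won \cite{CPW16a,CPW17} computed this set for smooth del Pezzo surfaces of degree at least $3$. They conjectured that $-K_S\in\Ampc(S)$ implies $\Ampc(S)=\Amp(S)$ for log del Pezzo surfaces. For singular surfaces the following is known.

\begin{thm}\label{known}
Let $S$ be a singular Du Val del Pezzo surface of degree $d\ge2$.
\begin{enumerate}
\item {\rm(\cite{CPW16b})} $-K_S\notin\Ampc(S)$ if and only if $d=2$ and all singular points are of type $\mathsf{A}_1$.
\item {\rm(Sawahara \cite{Saw25,Saw})} If $-K_S\in\Ampc(S)$, then $\Ampc(S)=\Amp(S)$.
\end{enumerate}
\end{thm}

Belousov and Viswanathan \cite{BV} extended (2) to degree $1$. These results do not describe $\Ampc(S)$ when $-K_S\notin\Ampc(S)$. The closest work on that case is due to Kim, Sawahara and Won \cite{KSW}, who study blow-ups of $\bP(1,1,m)$ at $m+4$ general points. For $m=2$ these are surfaces of degree $2$ with one node. There they construct polar cylinders except for the multiples of classes $-K_S+aB+\lambda L$, where $B$ is a conic, $L$ is a line through the node, $0\le a\le3$ and $\lambda\ge0$.

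In this article we remove the hypothesis from Theorem \ref{known} (2) and determine $\Ampc(S)$ in all cases. A \emph{line} on $S$ is the image of a $(-1)$-curve on the minimal resolution. Adapting a term from \cite{JKP}, we say that two lines on a surface of degree $2$ form a \emph{tacnodal pair} if they lie in the smooth locus, their sum is anti-canonical, and they meet at a single point. Such a pair corresponds to a hyperflex of the branch quartic of $S\to\bP^2$.

\begin{thm}\label{main}
Let $S$ be a singular Du Val del Pezzo surface of degree $d\ge2$, and let $H\in\Amp(S)$. Then $S$ contains no $H$-polar cylinder if and only if $d=2$, all singular points are of type $\mathsf{A}_1$, and one of the following holds:
\begin{enumerate}
\item $H$ is proportional to $-K_S$.
\item $S$ has exactly one singular point and no tacnodal pair, and $H$ is proportional to $-K_S+\lambda L$, where $L$ is one of the twelve lines through the singular point and $0<\lambda\le1$.
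\end{enumerate}
\end{thm}

Together with the smooth case \cite{CPW17}, this gives:

\begin{cor}\label{cor}
On a Du Val del Pezzo surface of degree at least $2$ and Picard number at most $6$, every ample $\bQ$-divisor not proportional to $-K_S$ has a polar cylinder.
\end{cor}

\begin{rem}
We do not treat smooth surfaces of degree $2$, for which see \cite{CPW17,JKP}, or surfaces of degree $1$.
\end{rem}

\begin{organization}
Section \ref{s2} collects standard tools.

In Section \ref{s3} we construct cylinders from the conic bundle attached to a node. Fibers of this conic bundle tangent to the $(-2)$-curve are also used in \cite{KSW}. The main new construction is in \S\ref{r2}. It uses curves with arbitrarily high contact with the $(-2)$-curve.

Section \ref{s4} proves non-existence in case (2). As in \cite{KPZ11,CPW16a}, a cylinder produces a pair that is not log canonical. We combine a sharper form of this fact with the choice of a divisor on the boundary of the cone of classes for which the cylinder is polar.

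Section \ref{s5} deduces Theorem \ref{main}.
\end{organization}

\begin{conventions}
An $n$-curve is a smooth rational curve of self-intersection $n$. A curve and its proper transforms are denoted by the same letter. We write $C\subset D$ if $C$ is a component of $D$, and $(C\cdot D)_p$ for a local intersection number.
\end{conventions}

\section{Preliminaries}\label{s2}

\subsection{Basic results}

The first lemma rests on the classical theory of completions by chains \cite{Giz71}.

\begin{lem}\label{chain}
Let $f:\wS\to S$ be the minimal resolution of a Du Val del Pezzo surface, let $H\in\Amp(S)$, and let $D\sq f^*H$ be effective. Suppose that $V=\wS\setminus\Supp D$ has a smooth completion whose boundary is a reducible simple normal crossing divisor with rational components, one of which, $C$, has $(C)^2\ge0$. If the boundary is a chain, or if $C$ meets the rest of it in one point, then $H\in\Ampc(S)$.
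\end{lem}

\begin{proof}
By blowing up nodes of the boundary we may assume $(C)^2=0$. If $C$ is an inner member of a chain, elementary transformations at $C$ turn its left neighbor into a $0$-curve. Repeating this, we may assume that $C$ meets the rest of the boundary in one point.

Then $|C|$ defines a regular function $\varphi$ on $V$ with general fiber $\bA^1$. For a suitable polynomial $P$, the set $U=V\setminus\{P(\varphi)=0\}$ is a cylinder. For small $\ve>0$, the divisor $D'=D+\ve\operatorname{div}P(\varphi)$ is effective with complement $U$. It contains every $(-2)$-curve, because it has degree $0$ on such a curve and $U$ contains no complete curve. Hence $f_*D'$ defines an $H$-polar cylinder.
\end{proof}

The same perturbation shows that a polar cylinder remains polar after removing finitely many fibers.

\begin{thm}\label{lct}
Let $T\sq-K_X$ be an effective $\bQ$-divisor on a smooth del Pezzo surface $X$.
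\begin{enumerate}
\item {\rm(\cite[Theorem 1.7]{Che08})} If $X$ has degree $4$, then $(X,\frac23T)$ is log canonical.
\item {\rm(\cite[Theorem 1.12]{CPW16a})} If $X$ is a cubic surface and $(X,T)$ is not log canonical at $z$, then $\Supp T$ contains the tangent hyperplane section at $z$.
\end{enumerate}
\end{thm}

\subsection{Monomial valuations}\label{mono}

We write $A_T$ for the log discrepancy with respect to a $\bQ$-divisor $T$ on a smooth surface. If $T$ is effective and $\mult_pT\le1$, the pair is log canonical at $p$.

Let $C_1,C_2$ be smooth germs meeting transversally at $p$. For $x>0$, let $v_x$ be the monomial valuation with $v_x(C_1)=1$ and $v_x(C_2)=x$. Then $A_T(v_x)=1+x-v_x(T)$. We will freely use the following facts for an effective $\bQ$-divisor $M$; they are read off from its Newton polygon.
\begin{itemize}
\item $v_x(M)$ is concave and non-decreasing in $x$, and $v_x(M)/x$ is non-increasing.
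\item $v_x(M)\le(M\cdot C_2)_p$ and $v_x(M)\le x(M\cdot C_1)_p$.
\item $v_n(M)\le(M\cdot N)_p$ for every smooth germ $N$ with $(N\cdot C_2)_p\ge n\ge1$.
\item Let $x=a/b$ in lowest terms. On the weighted blow-up defining $v_x$, the proper transform of $M$ has degree $v_x(M)/a$ on the exceptional curve.
\end{itemize}

\section{Construction of cylinders}\label{s3}

\subsection{The conic bundle of a node}\label{setup}

Let $S$ be a singular del Pezzo surface of degree $2$ with only $\mathsf{A}_1$-points, and let $f:\wS\to S$ be its minimal resolution. Fix a $(-2)$-curve $R$ and put $B=-K_{\wS}-R$. By the Hodge index theorem a $(-1)$-curve meets $R$ at most once, so $B$ is nef. Since $(B)^2=0$ and $(-K_{\wS}\cdot B)=2$, the system $|B|$ is a $\bP^1$-fibration with bisection $R$.

The $(-2)$-curves are disjoint, so by \cite[Lemma 1.5]{Zha88} each singular fiber has one of the forms
\[
\text{(i) } L+L',\qquad \text{(ii) } L+R'+L',\qquad \text{(iii) } R'+2L+R''.
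\]
Here $R',R''$ are $(-2)$-curves, and $L,L'$ are $(-1)$-curves meeting $R$. Every $(-1)$-curve meeting $R$ occurs in this way. The \emph{weight} $\omega$ of a fiber is its number of components minus one. The weights add up to $6$.

Let $H\in\Amp(S)$ and $t=\frac12(f^*H\cdot B)>0$. We can write $f^*H\sq tR+bB+N$, where $N$ is effective, lies in fibers, and contains no whole fiber. Since $N$ is orthogonal to the $(-2)$-curves in fibers, its part in a fiber of type (i), (ii), (iii) is respectively a multiple of $L$, a multiple of $L+(L+R')$, or zero.

Let $\wS\to Z$ be the contraction of $\Supp N$. It is a composite of $r$ blow-ups at points of $R$. The curve $R$ is smooth on $Z$, with $(R)^2=r-2$ and $-K_Z\sim R+B$. If $L_1,\dots,L_r$ are the total transforms of the exceptional curves, then
\begin{equation}\label{dec}
f^*H\sq tR+bB+\sum_{i=1}^ra_iL_i,\qquad 0<a_i<t,\qquad 2b=2t-\sum_{i=1}^ra_i.
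\end{equation}
The last two relations follow from $(f^*H\cdot L_i)>0$ and $(f^*H\cdot R)=0$. In particular, $b>0$ if $r\le2$.

\begin{prop}\label{exist}
If $r\ge2$, then $H\in\Ampc(S)$.
\end{prop}

We prove this in \S\S\ref{r3}--\ref{r2}. Call a fiber on $Z$ \emph{ramified} if it meets $R$ in only one point. There are two such fibers.

\begin{lem}\label{ram}
If $b>0$ and $Z$ has a ramified fiber $B_0$ of weight $\omega\ge3-r$, then $H\in\Ampc(S)$.
\end{lem}

\begin{proof}
Taking $B=B_0$ in \eqref{dec} gives an effective divisor with complement $Z\setminus(R\cup B_0)$. The fiber $B_0$ is smooth or of type (i) or (iii). After $2-\omega$ blow-ups at its point on $R$, it has type (iii), and $(R)^2=r+\omega-4\ge-1$. If $(R)^2\ge0$, Lemma \ref{chain} applies with $C=R$. If $(R)^2=-1$, contract $R$. The boundary becomes a chain with self-intersections $-2,0,-2$, and the lemma applies again.
\end{proof}

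\subsection{The case $r\ge3$}\label{r3}

By Lemma \ref{ram} we may assume $b\le0$. A horizontal negative curve $\ell$ on the weak del Pezzo surface $Z$ would be a $(-1)$-curve with $(B\cdot\ell)=1$ and $(R\cdot\ell)=0$. This would give $b=(f^*H\cdot\ell)>0$, so there is no such curve. In Picard number at least $3$ the Mori cone is generated by negative curves. Hence $Z\simeq\bP^1\times\bP^1$.

Let $h$ be a general fiber of the other ruling. Then $R\sim2h+B$ on $Z$, so on $\wS$ we have
\[
f^*H\sq(t+b)R-2bh+\sum(a_i+b)L_i.
\]
Here $t+b=(f^*H\cdot h)>0$ and $a_i+b=(f^*H\cdot(h-L_i))>0$. The complement of this divisor is $Z\setminus(R\cup h)$, or $Z\setminus R$ if $b=0$. Lemma \ref{chain} applies, after blowing up a point of $R$ in the latter case.

\subsection{The case $r=2$}\label{r2}

Now $b>0$, and $(R)^2=0$ on $Z$. Choose a singular fiber $B_0$ on $Z$, of weight $\omega$. By Lemma \ref{ram} we may assume it is not ramified. Then $B_0$ is $Q+W$ or $Q+R'+W$, and $R+B_0$ is an anti-canonical cycle. Put $\Phi=Q$ or $\Phi=2Q+R'$, respectively.

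Fix $n\ge1$. Blow up $p=R\cap Q$ and its infinitely near points on $R$, $n$ times in all, with exceptional curves $e_1,\dots,e_n$. Then contract $W$, $R'$ (if present), $Q,e_1,\dots,e_{n-1}$ in this order. On the resulting surface $Z'$, the curve $e_n$ is a smooth fiber, $R+e_n\sim-K_{Z'}$, and $R$ is an $\omega$-curve.

Thus $|R|$ gives a birational morphism $Z'\to Z''$, where $Z''=\bP^2$ if $\omega=1$, and $Z''=\bF_0$ or $\bF_2$ if $\omega=2$. The image of $e_n$ is a conic or a member of $|R|$, respectively. It is irreducible, hence smooth. The effective $\bQ$-divisor
\[
G=\tfrac\omega2K_{Z'/Z''}\sq R-\tfrac\omega2e_n
\]
has the exceptional locus as its support. It is disjoint from $R$, and $(G\cdot e_n)=2$.

On $Z$, therefore, $G$ meets $R+B_0$ only at $p$, and $(G\cdot R)=2n$. Moreover $G-R$ is equivalent to a combination of components of $B_0$. Intersecting with $W$, $R'$ and $R$ determines this combination:
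\[
(n+\tfrac\omega2)B\sq G+\Phi-R\quad\text{on }Z.
\]
Put $\ve=b/(n+\frac\omega2)$. The divisor $G+\Phi$ misses the centers of $\wS\to Z$, so
\[
f^*H\sq(t-\ve)R+\ve(G+\Phi)+(a_1-\ve)L_1+(a_2-\ve)L_2.
\]
For large $n$ all coefficients are positive. The complement is then $Z\setminus\Supp(R+\Phi+G)$. Perform the $n$ blow-ups and contract $\Supp G$. The boundary becomes the chain $\Supp\Phi+e_1+\dots+e_n+R$, in which $(e_n)^2=3$ if $\omega=1$ and $(e_n)^2=1$ if $\omega=2$. Lemma \ref{chain} completes the proof of Proposition \ref{exist}.

\subsection{The case $r=1$ on a surface with one node}\label{r1}

Assume that $R$ is the only $(-2)$-curve, and let $L$ be a $(-1)$-curve meeting it. From now on, $Z$ denotes the surface obtained by contracting $L$ and then $R$ to a point $q$. It is a smooth del Pezzo surface of degree $4$. Lines and conics on $Z$ are irreducible curves of anti-canonical degree $1$ and $2$.

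Put $w=\ord_L$. Thus $w(T)$ is the sum of the multiplicities of $T$ at $q$ and at one point infinitely near to $q$. We have the following facts.
\begin{itemize}
\item The inequality $w\ge2$ imposes at most two linear conditions. A curve $N$ smooth at $q$ has $w(N)\le2$.
\item For effective $T$ we have $\mult_qT\ge\frac12w(T)$. If $N$ is smooth at $q$ and $w(N)=2$, then $(T\cdot N)_q\ge w(T)$.
\item Lines on $Z$ have $w=0$ and conics have $w\le1$, since $R$ is the only $(-2)$-curve.
\item If $T\sq-K_Z$, its proper transform on $S$ is equivalent to $-K_S+(2-w(T))L$.
\end{itemize}

For a line $Q$ on $Z$, contract the five lines $\ell_1,\dots,\ell_5$ meeting it to points $o_1,\dots,o_5$. We obtain $\bP^2$, in which $Q$ is a smooth conic through the $o_i$. We call this the \emph{plane of $Q$}. If $h$ is the class of a line in this plane, then $-K_Z\sim Q+h$ and $2h\sim Q+\sum\ell_i$.

Let $Q^*$ be the line in this plane with $w(Q^*)=2$. It avoids the $o_i$, so $Q$ and $Q^*$ are lines in the smooth locus of $S$ with anti-canonical sum. Every such pair of lines has this form, because exactly one of its members is disjoint from $L$.

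\begin{prop}\label{exist1}
Let $H=-K_S+\lambda L$ be ample, with $\lambda>0$. If $\lambda>1$ or $S$ has a tacnodal pair, then $H\in\Ampc(S)$.
\end{prop}

\begin{proof}
We use the cylinder on a quartic del Pezzo surface from \cite{KPZ11}. If $\lambda>1$, take any $Q$, and let $h$ be a tangent line to $Q$ through $q$. If $Q,Q^*$ is a tacnodal pair, take $h=Q^*$. In both cases $w(h)>2-\lambda$. Regard $h$ as its total transform on $Z$. For small $\ve>0$, the divisor
\[
T=(1+\ve)Q+\ve\sum\ell_i+(1-2\ve)h\sq-K_Z
\]
has $w(T)>2-\lambda$. Then $T+(w(T)-2+\lambda)L\sq H$ on $S$, and its complement is $\bP^2\setminus(Q\cup h)\simeq\bA^1\times(\bA^1\setminus\{0\})$.
\end{proof}

\section{Absence of cylinders}\label{s4}

We keep the notation of \S\ref{r1}. This section proves:

\begin{prop}\label{absent}
If $S$ has no tacnodal pair and $0<\lambda\le1$, then $-K_S+\lambda L\notin\Ampc(S)$.
\end{prop}

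Suppose instead that $U$ is a polar cylinder for this class. We recall its standard description (\cite[\S4]{KPZ11}, \cite[\S2.3]{JKP}). Resolving the pencil of fibers of $U$ minimally gives $Y\to\wS$ and a $\bP^1$-fibration on $Y$, with general fiber $F$. After shrinking $U$, the complement $Y\setminus U$ consists of a section $E$ and of whole fibers, including all singular ones. It is a tree with simple normal crossings. The morphism $Y\to\wS$ blows up the successive centers of $E$.

Put $\nu=\ord_E$. In this section a curve is \emph{vertical} if it lies in a fiber of this fibration.

\subsection{An extremal divisor}

The components of $S\setminus U$ generate $\mathrm{Cl}(S)$. They span a rational polyhedral cone, and $U$ is polar for exactly the classes in its interior. By Theorem \ref{known} (1), $-K_S$ is not in the interior. Hence the boundary of the cone contains a class
\[
H_0=-K_S+2cL,\qquad c\in\bQ,\quad 0\le c<\tfrac\lambda2\le\tfrac12.
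\]
Put $m=1-c>\frac12$. Let $\beta$ be a non-zero linear form that is non-negative on the cone and vanishes at $H_0$. It is positive at $-K_S+\lambda L$, so $\beta(L)>0$.

Choose an effective $D_0\sq H_0$ supported outside $U$. The form $\beta$ vanishes on its components, so $L\not\subset D_0$. Thus $D_0$ is the proper transform of an effective divisor
\[
\Delta\sq-K_Z,\qquad w(\Delta)=2m.
\]

\begin{lem}\label{ext}
Every $\bQ$-divisor $T\sq-K_Z$ with $\Supp T\subset\Supp\Delta$ has $w(T)=2m>1$.
\end{lem}

\begin{proof}
The form $\beta$ vanishes on both $-K_S+(2-w(T))L$ and $H_0$.
\end{proof}

Put $k=(L\cdot F)$ if $L\ne E$, and $k=0$ otherwise. The exceptional curves of $Y\to Z$ other than $E$ and $L$ are vertical, and $A_T(L)=3-w(T)$. For effective $T\sq-K_Z$, intersecting the log pull-back of $T$ with $F$ therefore gives
\begin{equation}\label{NF0}
-A_T(E)\le1+(2-w(T))k.
\end{equation}
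Equality holds if the components of $T$ lie outside $U$. In particular, $-A_\Delta(E)=1+2ck$.

\begin{lem}
The center of $E$ on $Z$ is a point $p$ that lies on a line.
\end{lem}

\begin{proof}
The center is a point by Theorem \ref{lct} (1). Suppose it lies on no line. Its blow-up is then a smooth cubic surface, with exceptional line $e_1$.

Let $T\sq-K_Z$ be effective with $A_T(E)<0$. Then $\mult_pT>1$. Also $\mult_pT\le2$, because the conics residual to $e_1$ are nef. So the center of $E$ on the cubic is a point $z\in e_1$, and the log pull-back of $T$ is effective. By Theorem \ref{lct} (2), $\Supp T$ contains the image $T_0\in|-K_Z|$ of the tangent hyperplane section at $z$.

Taking $T=\Delta$, Lemma \ref{ext} shows that the integer $w(T_0)$ equals $2$. Hence $A_{T_0}(E)=-1$.

Let $T_1$ be the image on $Z$ of a divisor defining the polar cylinder $U$. Either $k=0$ or $w(T_1)=2-\lambda$, so $A_{T_1}(E)\le-1$. Also $T_1\ne T_0$, because the components of $T_1$ generate $\mathrm{Pic}(Z)$. Let $\tau<1$ be maximal with $T_1\ge\tau T_0$. Then $T=(T_1-\tau T_0)/(1-\tau)$ has $A_T(E)\le-1$ and misses a component of $T_0$. This is a contradiction.
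\end{proof}

In particular $p\ne q$, and $R$ is vertical. The exceptional locus over $p$ is a connected part of the tree $Y\setminus U$. Hence every vertical curve through $p$ meets it exactly once, and
\begin{equation}\label{disj}
\text{two vertical curves through $p$ are disjoint on $Y$.}
\end{equation}

\begin{lem}\label{str}
The following assertions hold.
\begin{enumerate}
\item Every line through $p$ is a component of $\Delta$.
\item If $\ell\subset\Delta$ is a line, then $\ell^*\not\subset\Delta$. All coefficients of $\Delta$ are less than $1$.
\item The only vertical curve on $\wS$ that misses $p$ is $R$.
\item A curve $u\ne E$ on $Y$ lying over $p$ meets at most one component of $\Delta$ of self-intersection at most $-2$ on $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) follows from $\mult_p\Delta>1$. Fix a line $Q$ through $p$.

In (2), there is no tacnodal pair, so $\ell$ and $\ell^*$ meet in two points. They cannot both be vertical. If $\delta$ is the coefficient of $\ell$, then $3=(\Delta\cdot\ell^*)\ge2\delta+2m$, so $\delta<1$.

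Suppose another curve $C$ has coefficient at least $1$. It has degree $2$ or $3$, since $Q\subset\Delta$. In degree $3$, the divisor $\Delta-C$ is a line with coefficient $1$, which is excluded. In degree $2$, it is a combination of whole fibers of the conic bundle $|-K_Z-C|$. One of these is a pair of lines $Q+W$, and $C+Q+W$ contradicts Lemma \ref{ext}.

In (3), we begin as in \cite[Lemma 4.2]{JKP}. Let $J$ be a connected component of the union of the vertical curves missing $p$. It is negative definite, so it is $R$, $\ell$ or $\ell+R$ for a $(-1)$-curve $\ell$. By the tree property, $J$ meets exactly one other vertical curve $C$, and $(C\cdot J)=1$. Let $\gamma<1$ be the coefficient of $C$ in $\Delta$. If $J\ne R$, then
\[
(H_0\cdot\ell)=(f^*D_0\cdot J)\le\gamma<1,
\]
which forces $\ell=L$. Then $2m=\gamma w(C)$, so $w(C)=2$ and $\gamma=m$.

In this case the lines missing $p$ are not components of $\Delta$, so $C$ meets each of them at most once. In the plane of $Q$, the class $h$ is a sum of three such lines, so $(C\cdot h)\le3$. The ten lines disjoint from $Q$ add up to $-4K_Z-2h$, so $4(-K_Z\cdot C)\le2(C\cdot h)+10$. Thus $C$ has degree at most $4$, with equality only if $C\sim-K_Z$. In that case Lemma \ref{ext} gives $\gamma=m=1$, contrary to (2). Otherwise $w(C)=2$ forces degree $3$, so $C=(\ell')^*$ for a line $\ell'$. Since $2\gamma>1$, we get $\ell'\subset\Delta$, again contrary to (2).

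In (4), suppose that $u$ meets two such curves. By (3) and \eqref{disj}, they have no other neighbors in the tree except possibly $R$, which is a leaf. Contract their fiber onto its component meeting $E$. Neither curve can become a $(-1)$-curve before $u$ is contracted. At that moment $u$ is a $(-1)$-curve meeting three other fiber components, which is impossible.
\end{proof}

\subsection{Two estimates}

Let $C_1,C_2$ be transversal smooth germs at $p$. Put
\[
x=\nu(C_2)/\nu(C_1)=a/b\ \text{ in lowest terms},\qquad s=-A_\Delta(v_x).
\]
Let $u$ be the exceptional curve of the weighted blow-up defining $v_x$. Either $E=u$, or the center of $E$ is a smooth point $z\in u$ off $C_1$ and $C_2$. Let $\widetilde\Delta$ be the proper transform of $\Delta$. Put $\mu=(\widetilde\Delta\cdot u)_z$, or $\mu=0$ if $E=u$. By \S\ref{mono}, $\mu\le v_x(M)/a$ whenever $M$ is obtained from $\Delta$ by deleting some of $C_1,C_2$.

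\begin{lem}\label{NF}
Let $T\sq-K_Z$ be effective, and let $0\le\kappa<1$ satisfy $\kappa\le1-\mu$ and $\kappa(2-w(T))\le2c$. Then $s>-\kappa A_T(v_x)$. In particular, $s>0$ if $\mu\le1$, and $s>-cA_T(v_x)$ if $\mu\le\frac12$.
\end{lem}

\begin{proof}
Put $g=\nu(u)$, and let $\theta=A_u(E)\ge0$ be computed on the weighted blow-up. By \eqref{NF0},
\begin{equation}\label{NF1}
gbs+\nu(\widetilde\Delta)=1+2ck+\theta,\qquad -gbA_T(v_x)\le1+(2-w(T))k+\theta.
\end{equation}
Inversion of adjunction \cite[Theorem 5.50]{KM98} gives $\nu(\widetilde\Delta)\le\mu\theta$. Now subtract $\kappa$ times the second relation from the first.
\end{proof}

The second estimate concerns plane curves. In it, $v_x$ is taken at a point $o$ with $C_2=\Gamma$, and $w$ is a valuation of the kind in \S\ref{r1}, centered at a point $q\notin\Gamma$.

\begin{lem}\label{plane}
Let $\Gamma\subset\bP^2$ be a smooth conic with a point $o$ and at least four other marked points. Let $M\not\supset\Gamma$ be an effective $\bQ$-divisor of degree $1+2\eta$, with multiplicity $\eta$ at each marked point. Assume that:
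\begin{itemize}
\item $w(M)\ge2-2c'$ for some $0\le c'\le\frac12$;
\item $M$ contains neither the tangent line $h$ at $o$ nor a line through $o$ with $w=2$;
\item every smooth conic in $M$ passes through a marked point.
\end{itemize}
For $x\ge2$, put $s'=v_x(M)-1-\eta x$. Then $v_x(M)\le2$, and:
\begin{enumerate}
\item $s'\le0$ if $x=2$;
\item $s'\le c'\max\{1,\frac x2-1\}$ if $x\le\frac{19}5$, $x=4$ or $x\ge\frac92$;
\item $s'\le\frac{18}{17}c'\max\{1,\frac x2-1\}$ for all $x\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
Intersecting with $\Gamma$ gives $v_x(M)\le2$, that is,
\begin{equation}\label{p1}
\eta x\le1-s'.
\end{equation}
Intersecting with $h$ gives (1).

Choose a conic $N$ with $(N\cdot\Gamma)_o\ge3$ and $w(N)\ge2$. If $N$ is smooth, write $M=\gamma N+M'$ with $N\not\subset M'$. If $\gamma>0$, then $N$ passes through a marked point, so $\gamma\le\eta$ and $(N\cdot\Gamma)_o=3$. Subtracting the intersection at $q$ from $(M'\cdot N)$ gives
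\begin{equation}\label{p2}
v_3(M')\le(M'\cdot N)_o\le2c'+4\eta-2\gamma.
\end{equation}

If $N$ is singular, put $\gamma=0$ and $M'=M$. Then $N=h+\ell$ with $o\in\ell$. If $q\in h$, we have $v_3(M)\le v_4(M)\le2v_2(M)\le2c'+4\eta$. Otherwise $w(\ell)=2$, and $v_3(M)\le v_2(M)+v_1(M)\le2c'+4\eta$. So the bound for $v_3(M')$ in \eqref{p2} holds in every case.

For $x\le3$ it gives $s'\le2c'-1+2\eta$, and hence $s'\le c'$ by \eqref{p1}. For $x\ge3$ it gives
\[
s'\le\tfrac23c'x-1+\tfrac13\eta x+\gamma(3-\tfrac23x).
\]
If $x\ge\frac92$, then \eqref{p1} yields $s'\le\frac12(c'x-1)\le c'(\frac x2-1)$. If $3\le x\le\frac92$, then $\gamma\le\eta$ and \eqref{p1} yield
\[
s'\le\frac{2c'x^2-4x+9}{2x+9}\le c'\psi(x),\qquad\psi(x)=\frac{2(x^2-4x+9)}{2x+9}.
\]
The function $\psi$ is convex. It is less than $1$ at $3$ and at $\frac{19}5$, while $\psi(4)=\frac{18}{17}$ and $\psi(\frac92)=\frac54$. This proves (3), and (2) for $x\ne4$.

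Finally let $x=4$. If $q\in h$, we saw that $v_4(M)\le2c'+4\eta$. Otherwise the member through $q$ of the pencil spanned by $\Gamma$ and $2h$ is smooth and is not a component of $M$. It gives $v_4(M)\le1+c'+4\eta$. In both cases $s'\le c'$.
\end{proof}

Choose a line $Q$ through $p$ with $\nu(Q)$ maximal. Let $o$ be the image of $p$ in the plane of $Q$, and mark those $o_i$ that differ from $o$. The image of $\Delta$ is $(1-\eta)Q+M$, where $0<\eta<1$ and $\deg M=1+2\eta$. It has the same log discrepancies as $\Delta$. By Lemma \ref{str} (3), $M$ has multiplicity $\eta$ at each marked point. Moreover,
\begin{equation}\label{inv}
\text{every line or smooth conic in $M$ passes through a marked point.}
\end{equation}
Indeed, for any other such curve $N$, Lemma \ref{ext} applies to the divisor $Q+N/\deg N$ on $Z$, where $N$ is replaced by its total transform. It gives $N=Q^*$, contrary to Lemma \ref{str} (2).

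If $Q$ is the only line through $p$, put $x_0=\nu(Q)/\nu(\mathfrak m_p)\ge1$. In this situation the conics on $Z$ through $p$ are the five lines $oo_i$ of the plane. We now exclude four cases, which cover all possibilities.

\subsection{The case of two lines through $p$, or $x_0\ge2$}

Take $C_2=Q$, and let $C_1$ be the second line or a general germ. In the plane of $Q$, the resulting valuation is $v_x$ at $o$ for some $x=a/b\ge2$. We use this parameter. Then $s=v_x(M)-1-\eta x$ and $\mu\le2/a$. By \eqref{inv}, Lemma \ref{plane} applies with $c'=c$ and $s'=s$.

Let $h$ be the tangent line at $o$, and let $N_4$ be the member through $q$ of the pencil spanned by $Q$ and $2h$. Using total transforms of $h$ and $N_4$, consider
\[
T_1=Q+h,\qquad T_2=\tfrac32Q+\tfrac12\sum\ell_i,\qquad T_3=Q+\tfrac12N_4.
\]
The values $-A_{T_i}(v_x)$ are at least $1$, $\frac x2-1$ and $\min\{\frac x2-1,1\}$, respectively. Also $w(T_3)\ge\frac12$.

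If $x=2$, then $s>0$ by Lemma \ref{NF}, contrary to Lemma \ref{plane} (1).

If $a\ge4$, then $s>c\max\{1,\frac x2-1\}$. By Lemma \ref{plane} (2), we have $\frac{19}5<x<\frac92$ and $x\ne4$. Then $\mu\le\frac14$, so we may take $T=T_3$ and $\kappa=\frac43c$. This gives $s>\frac65c$ if $x<4$, and $s>\frac43c$ if $x>4$. Both contradict Lemma \ref{plane} (3).

It remains to treat $x=3$. Here $s\le c$, so Lemma \ref{NF} with $T_1$ and $\kappa=\min\{c,1-\mu\}$ gives $s>1-\mu\ge\frac13$. Use the notation of \eqref{p2}. It gives $s\le2c-1+\eta+\gamma$, so $\gamma\ge s-\eta$. If $\gamma=0$ or $z\notin N$, then by \eqref{p1}
\[
\mu\le\tfrac13v_3(M')=\tfrac13(1+3\eta+s)-\gamma\le\tfrac13(1+6\eta-2s)\le1-\tfrac43s,
\]
a contradiction.

Otherwise let $n$ be the multiplicity at $z$ of the proper transform of $M'$. Now \eqref{p2} gives $s+n\le2c-1+2\eta$, and \eqref{p1} gives $\eta<\frac29$. Hence $s+n<c$ and $\gamma+n<\frac13$. Since $N$ meets $u$ transversally, we have $\nu(\widetilde\Delta)\le\gamma\theta+n(g+\theta)$. Therefore $gs+\nu(\widetilde\Delta)\le cg+m\theta$. But \eqref{NF1} with $T=T_1$ gives $gs+\nu(\widetilde\Delta)>cg+m\theta$.

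\subsection{The case $1<x_0<2$, with no conic of $\Delta$ through $q$}

Take $C_2=Q$ and $C_1$ general, so that $x=x_0$. By the assumption and \eqref{inv}, the line $oq$ is not a component of $M$. Intersecting $M$ with this line and with $Q$ gives
\[
v_x(M)\le x(c+2\eta),\qquad v_x(M)\le2-\eta.
\]
Since $s=v_x(M)-1-\eta x$, eliminating $\eta$ gives
\[
(1+2x)s\le cx(1+x)-1,\qquad(1+2x)v_x(M)\le x(4+c).
\]
Now $-A_{T_1}(v_x)=x-1$. If $x\ne\frac32$, then $a\ge4$, so $s>c(x-1)$. This gives $1<c(1+2x-x^2)\le2c$, which is false. If $x=\frac32$, then $\mu\le\frac9{16}$, so $s>\min\{\frac c2,\frac7{32}\}$. This contradicts $s\le\frac1{16}(15c-4)$.

\subsection{The case $x_0=1$, with $\nu(C)=\nu(Q)$ for every conic $C\subset\Delta$}

Let $Z_1\to Z$ be the blow-up of $p$, with exceptional curve $e_1$, and put $\alpha=A_\Delta(e_1)<1$. The five conics $G_i$ through $p$ become disjoint $(-1)$-curves with $(M\cdot G_i)=\alpha$. They are not all in $\Delta$, by Lemma \ref{ext} applied to $\frac23Q+\frac13\sum G_i$. Hence $\alpha\ge0$, and the center of $E$ on $Z_1$ is a point $p'\in e_1\setminus Q$.

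The log pull-back of $\Delta$ has multiplicity greater than $1$ at $p'$, and degree $1$ on $G_i$. By the assumption of this case, $p'$ lies on no $G_i$. So by \eqref{inv}, the line $h'$ through $o$ with direction $p'$ is not in $M$.

Take $C_1=Q$, and choose $C_2$ so that $x>1$ is maximal. If $x$ is an integer, then $E=u$ by maximality. Otherwise $\mu\le\frac12\mult_pM\le1$. Thus
\[
s=v_x(M)-\eta-x>0.
\]
We also have $\mult_pM=1+\eta-\alpha\le(M\cdot Q)=2-\eta$.

\smallskip\noindent
{\bf Subcase $2\le x\le3$.}
Here $v_2(M)\le(M\cdot h')=1+2\eta$. Hence
\[
v_x(M)/x\le\min\{\eta+\tfrac12,\,2-\eta\}\le1+\tfrac\eta3,
\]
so $s\le0$.

\smallskip\noindent
{\bf Subcase $x>3$.}
Choose a member of $|-K_Z|$ meeting $C_2$ at $p$ with multiplicity at least $4$. If it contains $Q$, then $(h'\cdot C_2)_p\ge3$. So $v_3(M)\le3$ and $s\le0$.

Otherwise this member is smooth at $p$. Its component $N$ through $p$ has degree $3$ or $4$, and $n=(N\cdot C_2)_p\ge4$. Let $\gamma$ be the coefficient of $N$ in $\Delta$. In degree $3$, the residual line misses $p$ and meets $N$ twice, so $\gamma\le\frac12$. In both degrees we obtain $((\Delta-\gamma N)\cdot N)\le4-3\gamma$. Hence
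\[
v_{x'}(\Delta)\le\gamma x'+4-3\gamma\le1+x'\qquad\text{for }3\le x'\le n.
\]
For $x'>n$, the slope of $v_{x'}(\Delta)$ is at most $4/n\le1$. Thus $s\le0$ again.

\smallskip\noindent
{\bf Subcase $1<x<2$.}
Put $y=x-1$. We have $\eta\le\frac12(1+\alpha)$, and $0<s\le y(\mult_pM-1)-\alpha$. Hence
\begin{equation}\label{ya}
y(1-\alpha)>2\alpha,\qquad\alpha<\tfrac13.
\end{equation}

Suppose $G_i\subset\Delta$. Since $(M\cdot G_i)\ge0$, another component of $M$ meets $G_i$ on $Z_1$. By \eqref{disj} it does so at $q$. Then $Q$ and $G_i$ contradict Lemma \ref{str} (4) for $u=e_1$. So no $G_i$ is in $\Delta$, and none contains $q$, since $\alpha<m$.

Contract the $G_i$. We obtain $\bF_2$ with negative section $Q$, and $M$ has multiplicity $\alpha$ at the five image points. A fiber $h$ satisfies $(M\cdot h)=\eta+\alpha<1$, and $(M\cdot(Q+2h))=1+3\alpha$. By \eqref{inv}, the fiber $h''$ through $q$ is not in $M$. Therefore $w(h'')=1$.

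Choose $N\in|Q+2h|$ through $p'$ with $w(N)\ge2$. If $N$ is reducible, then $h''=h'$, so $\mult_{p'}M\le\eta+\alpha-m\le3\alpha$. In this case put $\gamma=0$ and $M'=M$. Otherwise $N$ is smooth, and we write $M=\gamma N+M'$ with $N\not\subset M'$. Then
\[
(M'\cdot N)_{p'}\le(1+3\alpha-2\gamma)-(2m-2\gamma)\le3\alpha.
\]
If $\gamma>0$, then $N$ passes through one of the five points; otherwise $\frac12(Q+N)$ would contradict Lemma \ref{ext}. So $\gamma\le\alpha$.

At $p'$, the valuation $v_x$ has weights $1$ on $e_1$ and $y$ on $C_2$. On this model $s=v_x(M)-\alpha-y$. If $\gamma=0$ or $N$ is transversal to $e_1$ at $p'$, then $v_x(M)\le\alpha y+3\alpha$. If $N$ is tangent to $e_1$ there, then $v_x(M)\le\alpha+3\alpha\max\{y,\frac12\}$. In both cases \eqref{ya} gives $s<0$.

\subsection{The remaining case}

Now $Q$ is the only line through $p$, and $\Delta$ contains a conic $C$ with the following property. For $(C_1,C_2)=(Q,C)$, either $x>1$, or $\frac12<x<1$ and $q\in C$.

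Let $W$ be the line with $C+Q+W\sim-K_Z$. It misses $p$, so $W\not\subset\Delta$. Changing notation, write $\Delta=\delta Q+(1-\ve)C+M$, where $M$ contains neither $Q$ nor $C$. Intersecting with $W$ gives $0<\delta\le\ve$. Since $(M\cdot Q)=\ve+\delta$ and $(M\cdot C)=2-\delta$, we obtain
\begin{equation}\label{basic}
\mu\le\min\Big\{\frac2a,\frac{2\ve}b\Big\},\qquad s\le1-\ve x-(M\cdot C)_q.
\end{equation}
As $a\ge2$, Lemma \ref{NF} gives $s>0$.

Let $n\ge1$ be an integer nearest to $x$, and put $y=|x-n|$. Apply the construction of \S\ref{r2} to the cycle $C+Q+W$, with $C$ in place of $R$. We obtain $Z'\to\bP^2$, under which $C$ becomes a line and $\Gamma=e_n$ a smooth conic. They meet at $o_+=C\cap e_n$ and at the image $o_-$ of the contracted chain.

A $(-2)$-curve on $Z'$ would be a complete curve in the affine surface $Z\setminus(C\cup Q\cup W)$. So $Z'\to\bP^2$ contracts four disjoint $(-1)$-curves $G_i$. Their images are points of $\Gamma\setminus C$, which we mark.

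For $x'>0$, the valuation $v_{x'}$ is monomial at $o_+$ or $o_-$, according as $x'\ge n$ or $x'\le n$. Its weights are $1$ on $\Gamma$ and $|x'-n|$ on $C$. The same description for $x'=0$ and $x'=-1$ gives $\ord_Q$ and $\ord_W$.

We identify anti-canonical $\bQ$-divisors on $Z$ and on $Z'$ that have the same log discrepancies. Then $\Delta$ becomes $(1-\alpha)\Gamma+(1-\ve)C+M$, where $\alpha=A_\Delta(e_n)$. On the new model,
\[
\deg M=\ve+2\alpha,\qquad(M\cdot G_i)=\alpha,\qquad s=v_x(M)-\alpha-\ve y.
\]

Let $N\sq C$ be an effective divisor on $Z'$ not containing $C$. Put
\[
\tau=\frac1{n+1-\ord_WN}\le\frac1n,\qquad T(N)=\Gamma+(1-\tau)C+\tau N.
\]
On $Z$, the divisor $T(N)$ does not involve $W$, and $w(T(N))=(1-\tau)w(C)+\tau w(N)$. Lemma \ref{ext} now has three consequences.
\begin{itemize}
\item Not all $G_i$ are in $\Delta$; take $N=\frac12(\Gamma+\sum G_i)$. Hence $\alpha\ge0$.
\item Every smooth plane conic in $M$ passes through a marked point; take for $N$ half of such a conic.
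\item Let $N\subset M$ be a plane line, and assume that $q\notin C$ or that $N$ contains $o_+$ or $o_-$. Then $N$ passes through a marked point. Indeed, otherwise $w(N)=2$, so $q\notin C$ and $\tau>\frac12$. Thus $\tau=1$ and $T(N)=Q+N$ on $Z$. This means $N=Q^*$, contrary to Lemma \ref{str} (2).
\end{itemize}
Since $s>0$, the first gives $y\ne0$. By the third, the tangent lines to $\Gamma$ at $o_\pm$ are not in $M$, and intersecting with them gives $y\ne\frac12$. Hence $b\ge3$. As in the previous subsection, $(M\cdot G_i)\ge0$ and \eqref{disj} show that $G_i\subset\Delta$ is possible only if $q\in G_i$.

For $j=n$, put $T_j=T(\frac12(\Gamma+\sum G_i))$. For $j=n\pm\frac12$, put $T_j=T(h_\pm)$, where $h_\pm$ is the tangent line at $o_\pm$. In each case $\tau=\tau_j=1/(j+\frac12)$. The divisor $T_j$ is effective on $Z$, with coefficient $\tau_j$ along $Q$, and
\begin{equation}\label{Tj}
-A_{T_j}(v_x)=\tau_j(\tfrac12-|x-j|).
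\end{equation}

\smallskip\noindent
{\bf Subcase $q\in C$.}
No $G_i$ is in $\Delta$. We have $w(M/\ve)=2m'$, where $2m'=1+(2m-1)/\ve>1$. Lemma \ref{plane} applies to $M/\ve$ at $o_\pm$, with parameter $1/y$ and $c'=\max\{1-m',0\}$.

Choose $j\in\{n,n\pm\frac12\}$ nearest to $x$. Put $\sigma=\frac12-|x-j|=\max\{y,\frac12-y\}$ and $t=s/(\ve\sigma)$. Lemma \ref{plane} (3) gives
\begin{equation}\label{t}
0<t\le\tfrac{18}{17}c'<\tfrac9{17}.
\end{equation}
In particular $c'=1-m'$. By \eqref{basic}, $1/\ve\ge x+m'+t\sigma$. Therefore $2c/\ve=1/\ve-2m'+1\ge x+c'+t\sigma$.

Since $w(T_j)\ge1-\tau_j$, Lemma \ref{NF} applies with $\kappa=\min\{2c/(1+\tau_j),\,1-2\ve/b\}$. By \eqref{Tj}, at least one of the following holds:
\[
t(j+\tfrac32-\sigma)>x+c',\qquad t(j+\tfrac12-\sigma)>x+\tfrac12-\tfrac2b.
\]
If $x\ge\frac34$, then $j-\sigma\le x$ and $2a+b\ge10$. The two alternatives give
\[
t>\frac{x+c'}{x+3/2}\ge\frac{10}9c'\qquad\text{or}\qquad t>1-\frac4{2a+b}\ge\frac35.
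\]
If $\frac12<x<\frac34$, then $j-\sigma=x-\frac12$. They give $t>\frac{x+c'}{x+1}\ge\frac43c'$ or $t>1-\frac1{6x}>\frac23$. Each of these contradicts \eqref{t}.

\smallskip\noindent
{\bf Subcase $q\notin C$.}
Here $x>1$ and $a\ge4$. By Lemma \ref{NF} and \eqref{Tj},
\begin{equation}\label{low}
s>c\tau_j(\tfrac12-|x-j|)\qquad\text{for }j=n,\ n\pm\tfrac12.
\end{equation}
Let $\gamma$ be the sum of the coefficients of the $G_i$ in $\Delta$. Since $(M\cdot\Gamma)=2\ve$ on $Z'$, we have $v_x(M)\le y(2\ve-\gamma)$. Together with \eqref{basic}, this gives
\begin{equation}\label{up}
s+\alpha\le y(\ve-\gamma),\qquad\ve x\le1-s.
\end{equation}
In particular $\alpha<\frac12$.

We claim that if a component $N$ of $\Delta$ through $q$ is a section of $|Q+W|$, then $x>2$. By \eqref{disj}, $N$ meets $C$ only at $p$, say with multiplicity $i$. Then $(N)^2=i-1$ on $Z$. Suppose $1<x<2$, so that the third center of $E$ is $e_1\cap e_2$. Then $i\le2$ by \eqref{disj}. On $Y$, the curve $N$ meets $e_i$ and has self-intersection at most $-2$. But $e_1$ meets the $(-2)$-curve $Q$, and $e_2$ meets the $(-2)$-curve $C$. This contradicts Lemma \ref{str} (4) and proves the claim.

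Suppose first that $q\in G_i$ for some $i$. Computing $(M\cdot G_i)$ gives $\alpha\ge m-\frac32\gamma$ if $w(G_i)=1$, and $\alpha\ge2m-3\gamma$ if $w(G_i)=2$. In both cases $\gamma\ge\frac23(m-\alpha)>0$. By the claim, $x>2$. By \eqref{up}, $s\le y(\ve-\frac23m)$, so $\ve>\frac13$ and $x<3$. Now \eqref{low} with $j=\frac52$ gives $s>\frac13cy$. Hence $\ve>\frac13(2m+c)>\frac12$, contrary to $\ve x<1$.

So $q$ lies on no $G_i$. Then $\gamma=0$, and $M$ has multiplicity $\alpha$ at the marked points. Let $N$ be the plane line with $w(N)=2$, and let $\gamma'$ be its coefficient in $M$. Intersecting $M-\gamma'N$ with $N$ gives
\[
2m\le\ve+2\alpha+\gamma'.
\]
If $\gamma'>0$, then $N$ passes through a marked point, so $\gamma'\le\alpha$. It passes through only one, since $q$ lies on no line of $Z$. It is therefore a section of $|Q+W|$, and $x>2$ by the claim.

If $x>2$, then $1+3y\le x$. So \eqref{up} gives $2m\le\ve+3\alpha<(1+3y)/x\le1$, which is false.

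If $x<2$, then $\gamma'=0$, and \eqref{up} gives $2m+2s\le(1-s)(1+2y)/x$. That is,
\[
(2x+1+2y)s\le(1+2y-x)-(1-2c)x\le2cy,
\]
where we used $1+2y-x\le y\le x$. For $x\ge\frac54$ we get $s\le\frac12cy$, contrary to \eqref{low} with $j=\frac32$. For $x<\frac54$ we get $s\le\frac23cy\le\frac13c(1-2y)$, contrary to \eqref{low} with $j=1$.

All cases are excluded, so Proposition \ref{absent} is proved.

\section{Proof of Theorem \ref{main}}\label{s5}

By Theorem \ref{known}, we may assume that $d=2$, that all singular points are of type $\mathsf{A}_1$, and that $H$ is not proportional to $-K_S$.

Suppose $H\notin\Ampc(S)$, and let $P$ be a singular point. Apply \S\ref{setup} to the $(-2)$-curve over $P$. We have $r\ne0$, since $f_*B\sim-K_S$, and $r\le1$ by Proposition \ref{exist}. Hence
\[
H\sq b(-K_S)+a_1L,\qquad b,a_1>0,
\]
where $L$ comes from a fiber of type (i). Thus $L$ contains $P$ and no other singular point, and $(L)^2=-\frac12$ on $S$.

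The class $L+\frac12K_S$ has square $-1$. It is a positive multiple of the projection of $H$ to $K_S^\perp$. So $H$ determines the class of $L$, and hence the negative curve $L$ itself. Since $P$ was arbitrary, $S$ has only one singular point. By Proposition \ref{exist1}, $S$ has no tacnodal pair and $\lambda=a_1/b\le1$. The six singular fibers of $|B|$ all have type (i), so there are twelve lines through $P$. This is case (2).

Conversely, in case (2) there is no $H$-polar cylinder, by Proposition \ref{absent}. This proves Theorem \ref{main}.

Corollary \ref{cor} follows. The surfaces in case (2) have Picard number $7$, and a smooth del Pezzo surface of Picard number at most $6$ satisfies $\Ampc(S)=\Amp(S)$ by \cite{CPW17}.

\begin{thebibliography}{99}
\bibitem{BV} G. Belousov and N. Viswanathan, \emph{Cylinders in del Pezzo surfaces with du Val singularities}, arXiv:2512.14634.
\bibitem{Che08} I. Cheltsov, \emph{Log canonical thresholds of del Pezzo surfaces}, Geom. Funct. Anal. \textbf{18} (2008), 1118--1144.
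\bibitem{CPW16a} I. Cheltsov, J. Park and J. Won, \emph{Affine cones over smooth cubic surfaces}, J. Eur. Math. Soc. \textbf{18} (2016), 1537--1564.
\bibitem{CPW16b} I. Cheltsov, J. Park and J. Won, \emph{Cylinders in singular del Pezzo surfaces}, Compos. Math. \textbf{152} (2016), 1198--1224.
\bibitem{CPW17} I. Cheltsov, J. Park and J. Won, \emph{Cylinders in del Pezzo surfaces}, Int. Math. Res. Not. \textbf{2017} (2017), 1179--1230.
\bibitem{Giz71} M. H. Gizatullin, \emph{Quasihomogeneous affine surfaces}, Math. USSR-Izv. \textbf{5} (1971), 1057--1081.
\bibitem{JKP} S. Jang, J. Kim and A. Perepechko, \emph{Polar cylinders of conic bundle type on smooth del Pezzo surfaces of degree two}, arXiv:2612.13538.
\bibitem{KSW} I.-K. Kim, M. Sawahara and J. Won, \emph{Polarized cylinders on blow-ups of weighted projective planes}, arXiv:2605.10244.
\bibitem{KPZ11} T. Kishimoto, Y. Prokhorov and M. Zaidenberg, \emph{Group actions on affine cones}, In: Affine Algebraic Geometry, CRM Proc. Lecture Notes, Vol. 54, Amer. Math. Soc., 2011, 123--163.
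\bibitem{KPZ13} T. Kishimoto, Y. Prokhorov and M. Zaidenberg, \emph{$\mathbb{G}_a$-actions on affine cones}, Transform. Groups \textbf{18} (2013), 1137--1153.
\bibitem{KM98} J. Koll\'ar and S. Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge Univ. Press, 1998.
\bibitem{Saw25} M. Sawahara, \emph{Cylindrical ample divisors on Du Val del Pezzo surfaces}, Forum Math. \textbf{37} (2025), 1597--1619.
\bibitem{Saw} M. Sawahara, \emph{Polarized cylinders in Du Val del Pezzo surfaces of degree two}, arXiv:2412.09848.
\bibitem{Zha88} D.-Q. Zhang, \emph{Logarithmic del Pezzo surfaces of rank one with contractible boundaries}, Osaka J. Math. \textbf{25} (1988), 461--497.
\end{thebibliography}

\end{document}
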